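# There may be no gruff ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ultrafilter on the rationals is *gruff* if it has a base of closed sets without isolated points. In a paper published in 1992, van Douwen asked whether gruff ultrafilters exist in ZFC. We show that ZFC does not prove their existence. After adding many Silver reals side by side to a model of CH, every ultrafilter on a separable metrizable space with a base of closed sets contains a closed discrete set. The analogous statement holds for finitely additive measures. The continuum can be arbitrarily large, and no gruff ultrafilter appears if random reals are added afterwards.

## 1. Introduction

A subset of $\mathbb Q$ is *perfect* if it is nonempty, closed in $\mathbb Q$, and has no isolated points. An ultrafilter on the set $\mathbb Q$ is *gruff* if it has a base of perfect sets. Van Douwen [vD] introduced these ultrafilters while studying the points of $\beta\mathbb Q$ which, viewed as maximal filters of closed sets, generate an ultrafilter. He asked whether their existence is provable in ZFC. The question is listed as open by Hart and van Mill [HvM] and by Balderas and Guzmán [BG].

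### Previous results

The known partial answers are all positive. A gruff ultrafilter exists:

- if $\operatorname{cov}(\mathcal M)=\mathfrak c$ (van Douwen [vD]);
- if $\mathfrak b=\mathfrak c$ (Coplakova and Hart [CoH]);
- under a form of the Covering Property Axiom, and hence in the Sacks model (Ciesielski and Pawlikowski [CP]; see also Millán [Mi]);
- if $\mathfrak d=\mathfrak c$, or if the parametrized diamond $\diamondsuit(\mathfrak r_P)$ holds (Fernández-Bretón and Hrušák [FH]);
- after adding fewer than $\aleph_\omega$ random reals to a model of CH (Dow and Guzmán [DG], correcting an argument in [FH]).

Models without P-points were constructed by Shelah [Sh, VI.4] and by Chodounský and Guzmán [CG]. These results do not answer van Douwen's question. A gruff ultrafilter is never a P-point (see [FH, §1]), and we know of no way to obtain a P-point from one.

### New results

A *charge* on a space $X$ is a finitely additive function $\mu:\mathcal P(X)\to[0,1]$ with $\mu(X)=1$. We call $\mu$

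- *regular* if $\mu(A)=\sup\{\mu(C):C\subseteq A,\ C\text{ closed in }X\}$ for every $A\subseteq X$;
- *discretely tight* if $\sup\{\mu(D):D\text{ closed and discrete in }X\}=1$.

Let $\Delta(X)$ be the statement: *every regular charge on $X$ is discretely tight.*

An ultrafilter has a base of closed sets exactly when its $\{0,1\}$-valued charge is regular. Under $\Delta(X)$, every such ultrafilter on $X$ therefore contains a closed discrete set. A discrete set has no perfect subset, so **$\Delta(\mathbb Q)$ implies that there are no gruff ultrafilters.**

**Theorem A.** *Assume CH, and let $\kappa\ge\aleph_2$ satisfy $\kappa^{\aleph_0}=\kappa$. The countable support product of $\kappa$ copies of Silver forcing forces that $\mathfrak c=\kappa$ and that $\Delta(X)$ holds for every separable metrizable space $X$. In particular, it forces that there are no gruff ultrafilters.*

Gruff ultrafilters exist under CH, so their existence is independent of ZFC. This settles van Douwen's problem. Any ultrafilter containing a closed discrete set trivially has a base of closed sets. Theorem A says that, consistently, these are the only examples on separable metrizable spaces.

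The conclusion for $\mathbb Q$ also holds after many iterations. *Row forcings* are defined in Section 4. They include the countable power of Silver forcing, the posets that Shelah used to destroy P-points, and the semifilter posets of Bella, Tokgöz and Zdomskyy [BTZ].

**Theorem B.** *Assume CH. Let $\langle\mathbb P_\alpha,\dot{\mathbb R}_\alpha:\alpha<\omega_2\rangle$ be a countable support iteration of proper $\omega^\omega$-bounding posets of size at most $\aleph_1$. Suppose that $\dot{\mathbb R}_\alpha$ is forced to be a row forcing for stationarily many $\alpha$ of cofinality $\omega_1$. Then $\mathbb P_{\omega_2}$ forces $\Delta(\mathbb Q)$.*

**Theorem C.** *If $\Delta(\mathbb Q)$ holds, then it holds in every extension by a probability measure algebra.*

Thus the hypothesis CH cannot be dropped from the Dow–Guzmán theorem on gruff ultrafilters. Finally, we obtain a dichotomy for $\beta\mathbb Q$.

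**Theorem D.** *Assume $\Delta(\mathbb Q)$, and let $z$ be a maximal filter of closed subsets of $\mathbb Q$. If $z$ contains a closed discrete set, then $z$ generates an ultrafilter on $\mathbb Q$. Otherwise $z$ extends to $2^{\mathfrak c}$ different ultrafilters.*

### The method

We follow the scheme by which Bella, Tokgöz and Zdomskyy destroy semifilters with Menger square [BTZ, Lemmas 4.2 and 4.3]. That scheme in turn adapts Shelah's P-point argument. One adds a generic $0$–$1$ matrix by an $\omega^\omega$-bounding forcing. The object to be destroyed, applied to sets defined from the matrix, supplies a witnessing function, which can be taken from the ground model. One then defeats that function by filling in finitely many entries of every row simultaneously.

Here regularity plays the role of the Menger property. We also use parities of initial segments of Silver reals, a device of Chodounský, Guzmán and Verner [CG, CGV]. The new ingredient is to index the rows by the nodes of a tree homeomorphic to $\mathbb Q$ and to add the parities along paths. A path ending outside a subtree leaves that subtree exactly once. Consequently, changing at most one entry in each row reverses the resulting colouring everywhere outside a closed discrete set.

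## 2. The rationals as a tree

Let $T=\omega^{<\omega}$. For $s\in T$ and $k\in\omega$, put
$$N(s,k)=\{s\}\cup\{t\in T:s\subsetneq t,\ t(|s|)\ge k\}.$$
These sets decrease as $k$ increases. If $t\in N(s,k)\setminus\{s\}$, then $N(t,0)\subseteq N(s,k)$. Hence they form a base for a topology in which $\{N(s,k):k\in\omega\}$ is a neighbourhood base at $s$.

Each $N(s,k)$ is also closed. To see this, let $t\notin N(s,k)$. If $t\subsetneq s$, then $N(t,s(|t|)+1)$ misses $N(s,k)$. Otherwise $N(t,0)$ misses it.

Moreover, $\bigcap_kN(s,k)=\{s\}$ and each $N(s,k)$ is infinite. So $T$ is a countable metrizable space without isolated points. By Sierpiński's theorem, every such nonempty space is homeomorphic to $\mathbb Q$. We may therefore work with $T$ in place of $\mathbb Q$.

Functions in $\omega^T$ are compared pointwise, and $e<h$ means that $e(s)<h(s)$ for all $s$. For $f\in\omega^T$, let
$$D_f=\{t\in T:\ t(i)<f(t{\restriction}i)\text{ for all }i<|t|\}.$$
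This set contains the empty sequence and is closed under initial segments. If $f\le g$, then $D_f\subseteq D_g$.

Let $r_f(t)$ be the longest initial segment of $t$ that belongs to $D_f$. Then
$$r_f^{-1}(s)=N(s,f(s))\qquad\text{for }s\in D_f. \tag{1}$$
So $D_f$ picks one point from each member of a partition of $T$ into open sets. In particular, **$D_f$ is closed and discrete**.

**Lemma 1.** *Let $\mu$ be a regular charge on $T$, let $c:T\to2$, and let $\varepsilon>0$. There are $C\subseteq T$ and $f\in\omega^T$ such that $\mu(C)>1-\varepsilon$ and*
$$c(r_h(t))=c(t)\qquad\text{for all }t\in C\text{ and all }h\ge f.$$

*Proof.* By regularity, choose closed sets $C_i\subseteq c^{-1}(i)$ for $i<2$ such that $C=C_0\cup C_1$ has measure greater than $1-\varepsilon$. For each $s\in T$ we have $s\notin C_{1-c(s)}$. Choose $f(s)$ such that
$$N(s,f(s))\cap C_{1-c(s)}=\emptyset.$$

Let $t\in C$ and $h\ge f$, and put $s=r_h(t)$. By (1), $t\in N(s,h(s))\subseteq N(s,f(s))$. Hence $t\in C_{c(s)}$, that is, $c(t)=c(s)$. ∎

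**Lemma 2.** *$\Delta(\mathbb Q)$ implies $\Delta(Y)$ for every countable metrizable space $Y$.*

*Proof.* We may assume $Y\neq\emptyset$. By Sierpiński's theorem, $Y\times\mathbb Q$ is homeomorphic to $\mathbb Q$. So we may regard $Y$ as a closed subspace of $\mathbb Q$. If $\mu$ is a regular charge on $Y$, then $A\mapsto\mu(A\cap Y)$ is a regular charge on $\mathbb Q$, and is therefore discretely tight. Intersecting the witnessing closed discrete sets with $Y$ shows that $\mu$ is discretely tight. ∎

## 3. The parity colouring

For a matrix $x:T\times\omega\to2$, define $c_x:T\to2$ by
$$c_x(t)=\sum_{i<|t|}\ \sum_{j\le t(i)}x(t{\restriction}i,\,j)\pmod 2. \tag{2}$$
For $h\in\omega^T$, let
$$B_h=\{(s,j)\in T\times\omega:j<h(s)\}.$$

If $t\in D_h$, then every entry used in (2) lies in $B_h$. Thus (2) defines $c_q(t)$ for all $t\in D_h$ whenever $q$ is a partial function from $T\times\omega$ to $2$ whose domain contains $B_h$. For such $q$ and for $g\le h$, put
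$$E(q;g,h)=\{t\in T:\ c_q(r_g(t))\ne c_q(r_h(t))\}.$$
Both $r_g(t)$ and $r_h(t)$ lie in $D_h$. So this set is well defined and **depends only on $g$, $h$ and $q{\restriction}B_h$**.

**Lemma 3.** *Let $g\le e<h$ in $\omega^T$. Let $q_0,q_1$ be partial functions from $T\times\omega$ to $2$ whose domains contain $B_h$. Suppose that, within $B_h$, they differ exactly at the points $(s,e(s))$ with $s\in D_e$. Then*
$$E(q_0;g,h)\mathbin{\triangle}E(q_1;g,h)=\{t\in T:r_h(t)\notin D_e\}.$$

*Proof.* Let $u\in D_h$. By (2), $c_{q_0}(u)+c_{q_1}(u)$ is congruent modulo $2$ to the number of $i<|u|$ such that
$$u{\restriction}i\in D_e\quad\text{and}\quad e(u{\restriction}i)\le u(i).$$
This condition says exactly that $u{\restriction}i\in D_e$ and $u{\restriction}(i+1)\notin D_e$. There is no such $i$ if $u\in D_e$, and there is exactly one if $u\notin D_e$. Therefore
$$c_{q_0}(u)\ne c_{q_1}(u)\iff u\notin D_e\qquad(u\in D_h).$$

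Now let $t\in T$. The two colourings agree at $r_g(t)$, since $r_g(t)\in D_g\subseteq D_e$. They disagree at $r_h(t)$ exactly when $r_h(t)\notin D_e$. The lemma follows. ∎

## 4. The main proposition

Fix a recursive enumeration $T=\{s_n:n\in\omega\}$ without repetitions, and use it to identify $T\times\omega$ with $\omega\times\omega$. Call $h\in\omega^T$ *monotone* if $h(s_n)\le h(s_{n+1})$ for all $n$. Every function in $\omega^T$ lies below a monotone one.

**Definition.** A *row forcing* is a nonempty set $\mathbb P$ of partial functions from $T\times\omega$ to $2$, ordered by reverse inclusion, such that every $p\in\mathbb P$ satisfies the following.

- **(R1)** For each $s\in T$, there are infinitely many $j$ with $(s,j)\notin\operatorname{dom}p$.
- **(R2)** If $h$ is monotone, then every function $q:\operatorname{dom}p\cup B_h\to2$ extending $p$ belongs to $\mathbb P$.

By (R2), the union of a generic filter is a total function on $T\times\omega$.

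**Examples.** Let $\mathcal F$ be a semifilter, that is, a nonempty family of infinite subsets of $\omega$ closed under supersets and finite modifications. The poset $\mathbb P_{\mathcal F}$ of [BTZ] consists of the partial functions $p$ from $\omega\times\omega$ to $2$ such that $\{j:(n,j)\notin\operatorname{dom}p\}\in\mathcal F$ for every $n$. Its subposet $\mathbb P^*_{\mathcal F}$ consists of the conditions whose row domains increase with $n$. Both are row forcings.

Both are proper and $\omega^\omega$-bounding if the family $\mathcal F^+$ of sets meeting every member of $\mathcal F$ is Menger [BTZ, Lemma 4.2]. The same holds for $\mathbb P_{\mathcal F}$ if $\mathcal F$ is a nonmeager P-filter [Sh, VI.4.3 and VI.4.4]. For $\mathcal F=[\omega]^\omega$, the poset $\mathbb P_{\mathcal F}$ is the countable power of Silver forcing.

For models $V\subseteq W$, say that $W$ is *bounding over* $V$ if every function in $\omega^\omega\cap W$ lies pointwise below a function in $V$.

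**Proposition 4.** *Let $V\subseteq M\subseteq W$ be transitive models of ZFC, with $W$ bounding over $V$. Let $\mathbb P$ be a row forcing in $V$, and suppose that $W$ contains a filter $H\subseteq\mathbb P$ that is generic over $M$. In $W$, let $\mu$ be a regular charge on $T$ such that*
$$\mu{\restriction}(\mathcal P(T)\cap V)\in M.$$
*Then $\mu$ is discretely tight in $W$.*

*Proof.* Work in $W$ and suppose not. Each $D_e$ is closed and discrete, so there is a rational $\varepsilon>0$ such that
$$\mu(T\setminus D_e)\ge3\varepsilon\qquad\text{for all }e\in\omega^T. \tag{3}$$

Let $x=\bigcup H$. Apply Lemma 1 to $c_x$ and $\varepsilon$, obtaining $C$ and $f$. Choose $g\in\omega^T\cap V$ with $g\ge f$. If $h\ge g$ and $t\in C$, then $c_x(r_g(t))=c_x(t)=c_x(r_h(t))$. Hence
$$\mu(E(x;g,h))<\varepsilon\qquad\text{for all }h\ge g. \tag{4}$$

Let $\mathcal D$ be the set of $q\in\mathbb P$ for which there is $h\in\omega^T\cap V$ satisfying
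$$h\ge g,\qquad B_h\subseteq\operatorname{dom}q,\qquad \mu(E(q;g,h))\ge\varepsilon.$$
All the sets $E(q;g,h)$ in this definition belong to $V$. The hypothesis on $\mu$ therefore gives $\mathcal D\in M$.

We claim that $\mathcal D$ is dense. Fix $p\in\mathbb P$. Using (R1), define $e\in\omega^T\cap V$ by
$$e(s)=\min\{j\ge g(s):(s,j)\notin\operatorname{dom}p\}.$$
Apply Lemma 1 to the characteristic function of $D_e$ and to $\varepsilon$, obtaining $C'$ and $f'$. Choose a monotone $h\in V$ with $h\ge f'$ and $h>e$. For every $t\in C'\setminus D_e$ we have $r_h(t)\notin D_e$. Since $\mu(C')>1-\varepsilon$, it follows from (3) that
$$\mu(\{t:r_h(t)\notin D_e\})\ge2\varepsilon. \tag{5}$$

Define two extensions $q_0,q_1$ of $p$, both with domain $\operatorname{dom}p\cup B_h$.

- All new entries of $q_0$ are $0$.
- The new entries of $q_1$ are $1$ at the points $(s,e(s))$ with $s\in D_e$, and $0$ elsewhere.

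The points $(s,e(s))$ do lie in $B_h\setminus\operatorname{dom}p$. Both functions belong to $V$, and both are conditions by (R2). By Lemma 3 and (5),
$$\mu(E(q_0;g,h))+\mu(E(q_1;g,h))\ge2\varepsilon.$$
So at least one of $q_0,q_1$ belongs to $\mathcal D$. This proves the claim.

Since $H$ is generic over $M$, there is $q\in H\cap\mathcal D$. Let $h$ witness that $q\in\mathcal D$. Then $x$ and $q$ agree on $B_h$, so $E(x;g,h)=E(q;g,h)$. This set has measure at least $\varepsilon$, contradicting (4). ∎

## 5. Proof of Theorem A

For a set $I$, let $\mathbb S_I$ consist of the countable partial functions from $I\times\omega$ to $2$ that leave infinitely many entries of each row undefined. Order it by reverse inclusion. This is the countable support product of copies of Silver forcing indexed by $I$. All these posets are computed in the ground model $V$.

We use the following standard facts: $\mathbb S_I$ is proper and $\omega^\omega$-bounding, and under CH it has the $\aleph_2$-chain condition. See [Ba, Ko], or [CGV, §2] for this formulation.

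Assume the hypotheses of Theorem A, and let $G$ be $\mathbb S_\kappa$-generic over $V$. Cardinals are preserved. For $J\subseteq\kappa$ in $V$, write $G_J=G\cap\mathbb S_J$. We need three standard consequences.

- **(F1)** If $I,J\in V$ are disjoint subsets of $\kappa$, then $G_I$ is $\mathbb S_I$-generic over $V[G_J]$.
- **(F2)** Let $\lambda\ge\aleph_1$, and let $Z\in V$ have size at most $\lambda$. Every subset of $Z$ in $V[G]$ belongs to $V[G_J]$ for some $J\in V$ of size at most $\lambda$.
- **(F3)** Every subset of $\omega$ in $V[G]$ belongs to $V[G_L]$ for some countable $L\in V$.

Here (F1) is the product lemma. For (F2), choose for each element of $Z$ a maximal antichain deciding its membership, and let $J$ be the union of the supports of all the conditions used. For (F3), properness gives every real a name involving only countably many conditions. There are $\kappa^{\aleph_0}=\kappa$ such names, and the $\kappa$ generic reals are distinct. Hence $\mathfrak c=\kappa$ in $V[G]$.

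### The rationals

Let $\mu\in V[G]$ be a regular charge on $T$. Its restriction to $\mathcal P(T)\cap V$ is coded by
$$\{(A,\rho)\in(\mathcal P(T)\cap V)\times\mathbb Q:\ \rho<\mu(A)\}.$$
By CH in $V$ and (F2), this set belongs to $M=V[G_J]$ for some $J\in V$ of size at most $\aleph_1$.

In $V$, choose a countably infinite $I\subseteq\kappa\setminus J$ and identify it with $T$. Then $\mathbb S_I$ is a row forcing in $V$, and $G_I$ is generic over $M$ by (F1). Proposition 4, with $W=V[G]$, shows that $\mu$ is discretely tight.

Thus $\Delta(\mathbb Q)$ holds in $V[G]$, and **there are no gruff ultrafilters in $V[G]$**.

### Separable metrizable spaces

**Lemma 5.** *In $V[G]$, every uncountable separable metrizable space $Y$ has a partition $Y=Y_0\cup Y_1$ such that every closed subset of $Y$ contained in one piece has cardinality less than $|Y|$.*

*Proof.* Let $\lambda=|Y|\le\mathfrak c$. If $\lambda=\mathfrak c$, use Bernstein's construction. There are at most $\mathfrak c$ closed subsets of size $\mathfrak c$. Recursively choose two previously unused points from each, and put one in each piece. Distribute the remaining points arbitrarily.

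Suppose now that $\lambda<\kappa$. Enumerate $Y=\{y_\xi:\xi<\lambda\}$ without repetitions, and let $\{O_n:n\in\omega\}$ be a base for $Y$. By (F2), the relation
$$R=\{(\xi,n):y_\xi\in O_n\}$$
belongs to $V[G_J]$ for some $J\in V$ of size at most $\lambda$. In $V$, choose distinct ordinals $\alpha_\xi\in\kappa\setminus J$ for $\xi<\lambda$. Put
$$Y_i=\{y_\xi:(\textstyle\bigcup G)(\alpha_\xi,0)=i\}.$$

We show that every uncountable closed $C\subseteq Y$ meets both pieces. Write $C=Y\setminus\bigcup_{n\in a}O_n$ with $a\subseteq\omega$. By (F3), $a\in V[G_L]$ for some countable $L\in V$. The uncountable set $Z=\{\xi:y_\xi\in C\}$ is computed from $R$ and $a$, so it belongs to $V[G_{J\cup L}]$.

For $i<2$, the set
$$\{p\in\mathbb S_{\kappa\setminus(J\cup L)}:\ p(\alpha_\xi,0)=i\text{ for some }\xi\in Z\}$$
belongs to $V[G_{J\cup L}]$. It is dense, because $L$ and the support of any condition are countable. By (F1), the generic filter meets it. Hence $C\cap Y_i\ne\emptyset$. ∎

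Work in $V[G]$, and let $\mu$ be a regular charge on a separable metrizable space $X$. Countable unions of countable sets are countable, so some countable $X_0\subseteq X$ has the largest measure among the countable subsets of $X$.

Suppose that $\mu(X_0)<1$. Choose $Y\subseteq X\setminus X_0$ of least possible cardinality with $\mu(Y)>0$. By the choice of $X_0$, the set $Y$ is uncountable. Take $Y_0,Y_1$ from Lemma 5. Every closed subset of $X$ contained in $Y_i$ has cardinality less than $|Y|$, and so has measure zero. Regularity gives $\mu(Y_0)=\mu(Y_1)=0$, a contradiction.

Thus $\mu(X_0)=1$, and $\mu$ restricts to a regular charge on $X_0$. Let $\varepsilon>0$. By Lemma 2, there is a discrete $D\subseteq X_0$ with $\mu(D)>1-\varepsilon$. By regularity, $D$ has a subset that is closed in $X$ and has measure greater than $1-\varepsilon$. This subset is also discrete. Hence $\mu$ is discretely tight, and Theorem A is proved. ∎

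## 6. Proof of Theorem B

Let $G$ be $\mathbb P_{\omega_2}$-generic over $V$, and write $V_\alpha=V[G\cap\mathbb P_\alpha]$. We use the following standard facts about such iterations [Sh, Chapters III and VI; Ab].

- $\mathbb P_{\omega_2}$ is proper and $\omega^\omega$-bounding, and has the $\aleph_2$-chain condition.
- CH holds in $V_\alpha$ for every $\alpha<\omega_2$.
- If $\operatorname{cf}\alpha=\omega_1$, then every real of $V_\alpha$ belongs to $V_\beta$ for some $\beta<\alpha$.

Let $\mu\in V[G]$ be a regular charge on $T$, and let $\dot\mu$ be a name for it that is forced to be a charge.

Work in $V$. For each $\beta<\omega_2$, fix $\mathbb P_\beta$-names $\dot A_{\beta,\xi}$, $\xi<\omega_1$, that are forced to enumerate $\mathcal P(T)\cap V_\beta$. For each $\xi$ and each rational $\rho$, fix a maximal antichain of $\mathbb P_{\omega_2}$ deciding whether $\rho<\dot\mu(\dot A_{\beta,\xi})$. For fixed $\beta$, these antichains involve at most $\aleph_1$ conditions. They are therefore contained in $\mathbb P_{\varphi(\beta)}$ for some $\varphi(\beta)<\omega_2$.

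By stationarity, choose $\alpha$ of cofinality $\omega_1$, closed under $\varphi$, such that $\dot{\mathbb R}_\alpha$ is forced to be a row forcing. Every subset of $T$ in $V_\alpha$ is the value of some $\dot A_{\beta,\xi}$ with $\beta<\alpha$. Its measure can be read from the chosen antichains and $G\cap\mathbb P_\alpha$. Hence
$$\mu{\restriction}(\mathcal P(T)\cap V_\alpha)\in V_\alpha.$$

The model $V[G]$ is bounding over $V$, and so also over $V_\alpha$. It contains a filter generic over $V_\alpha$ for the row forcing used at stage $\alpha$. Apply Proposition 4 with $V_\alpha$ in the roles of both $V$ and $M$. It follows that $\mu$ is discretely tight. ∎

## 7. Proof of Theorem C

We use Solovay's method of averaging over a measure algebra [So], together with a version of the shrinking operation from [FH, §3]. For $A\subseteq T$ and $f\in\omega^T$, let
$$A^f=T\setminus\bigcup_{s\notin A}N(s,f(s)).$$
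This is a closed subset of $A$, and it increases with $f$. Every closed subset of $A$ is contained in some $A^f$.

Let $\mathbb B$ be the measure algebra of a probability measure $m$. Recall that $\mathbb B$ is $\omega^\omega$-bounding. Suppose that some condition forces the failure of $\Delta(\mathbb Q)$. Restrict to a stronger condition and normalize $m$. We may then assume that there are a name $\dot\mu$ and a rational $\delta>0$ such that $\mathbb B$ forces:

> $\dot\mu$ is a regular charge on $T$, and $\dot\mu(T\setminus D)\ge\delta$ for every closed discrete $D\subseteq T$.

For each ground model set $A\subseteq T$, the name $\dot\mu(\check A)$ is represented by a measurable function $\psi_A$ with values in $[0,1]$, unique up to a null set. Define
$$\nu(A)=\int\psi_A\,dm.$$
Almost everywhere, $\psi_T=1$, and $\psi_{A\cup B}=\psi_A+\psi_B$ for disjoint $A$ and $B$. So $\nu$ is a charge in the ground model. A closed discrete set $D$ remains closed and discrete in the extension, so $\nu(T\setminus D)\ge\delta$. Thus $\nu$ is not discretely tight.

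It remains to show that $\nu$ is regular. Fix $A\subseteq T$ and $\varepsilon>0$. For $f\in\omega^T$ in the ground model, let $b_f$ be the Boolean value of the statement $\dot\mu(A\setminus A^f)<\varepsilon$. These values form an upward directed family. Their supremum is $1$, because $\dot\mu$ is forced to be regular and $\mathbb B$ is $\omega^\omega$-bounding. Hence $m(b_f)>1-\varepsilon$ for some $f$. For this $f$,
$$\nu(A\setminus A^f)\le\varepsilon\, m(b_f)+(1-m(b_f))<2\varepsilon.$$
So $\nu$ is regular, contradicting $\Delta(\mathbb Q)$ in the ground model. ∎

## 8. Proof of Theorem D

Let $K$ be the set of ultrafilters on the set $\mathbb Q$ that contain $z$. It is a nonempty closed subset of the Stone space of $\mathcal P(\mathbb Q)$, which is homeomorphic to $\beta\omega$.

Suppose first that $D\in z$ is closed and discrete. For every $A\subseteq\mathbb Q$, both $D\cap A$ and $D\setminus A$ are closed. By maximality, one of them belongs to $z$. Hence $z$ generates an ultrafilter.

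Next we show that if $K$ has an isolated point $\mathcal U$, then $z$ contains a closed discrete set. Choose $A\in\mathcal U$ such that $\mathcal U$ is the only ultrafilter containing $z\cup\{A\}$. Then $\{C\cap A:C\in z\}$ is a base for $\mathcal U$, and its members are closed in $A$. By Lemma 2 applied to $A$, the ultrafilter $\mathcal U$ contains a discrete set $D$.

A discrete set is open in its closure, so $L=\overline D\setminus D$ is closed in $\mathbb Q$. Since $L\notin\mathcal U$, we have $L\notin z$. By maximality, some $C\in z$ misses $L$. Also $\overline D\in z$, because $\overline D$ belongs to $\mathcal U$ and so meets every member of $z$. Thus $C\cap\overline D$ is a member of $z$ contained in $D$, and it is closed and discrete.

Consequently, if $z$ contains no closed discrete set, then $K$ has no isolated points and is infinite. Every infinite closed subset of $\beta\omega$ has cardinality $2^{\mathfrak c}$ [En, 3.6.14]. ∎

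## 9. Two questions

Proposition 4 uses infinitely many rows added side by side. It does not decide the following.

**Question 1.** Is there a gruff ultrafilter after the countable support iteration, of length $\omega_2$ over a model of CH, that adds one Silver real at each step?

The models of Theorem A also contain no P-points (see [CG, CGV]).

**Question 2.** Does the existence of a gruff ultrafilter imply the existence of a P-point, or conversely?
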